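\documentclass{amsart}
\usepackage{amssymb}
\title{Subtle cardinals and large Lindel\"of spaces with points ${\sf G}_{\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{problem}{{\bf Problem}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\gd}{{\sf G}_{\delta}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
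If a subtle cardinal is consistent, then it is consistent with GCH that zero-dimensional Hausdorff Lindel\"of spaces with points $\gd$ occur in cardinalities cofinal in the least subtle cardinal. This is as far as Hausdorff examples can go.
\end{abstract}
\maketitle

A space has \emph{points $\gd$} if each of its one-element subsets is an intersection of countably many open sets. How large can a Lindel\"of space with this property be? For ${\sf T}_1$ spaces the answer is classical. Arhangel'skii showed that the least measurable cardinal is a strict upper bound, and examples of Juh\'asz show that no smaller cardinal is one (see \cite{Tall}).

Those examples are not Hausdorff, and Arhangel'skii's question about Hausdorff spaces has been approached from two sides. Tall \cite{Tall}, from a supercompact cardinal, and Scheepers \cite{Sch}, from a measurable one, obtained models in which $\aleph_1$ is a bound for the \emph{indestructibly Lindel\"of} spaces, those that stay Lindel\"of in all countably closed forcing extensions. On the other side there are consistent examples of cardinality $\aleph_2$ (Shelah \cite{She}), of cardinality $2^{\aleph_1}$ (Gorelic \cite{Gor}, Dow \cite{Dow}, Usuba \cite{Usu}), and of cardinality $\aleph_\omega$ (Knight \cite{Kni}). All of these lie below the least inaccessible cardinal. Further up there is a barrier: by a theorem of Shelah (see \cite{Tall}), no Lindel\"of space with points $\gd$ has weakly compact cardinality. A construction that works upward must therefore jump over each weakly compact cardinal it meets. We show how to do this for as long as it is possible.

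A cardinal $\kappa$ is \emph{subtle} if for every club $C\subseteq\kappa$ and every sequence of sets $A_\delta\subseteq\delta$ ($\delta<\kappa$) there are $\delta<\varepsilon$ in $C$ with $A_\delta=A_\varepsilon\cap\delta$. One may then require $\delta$ and $\varepsilon$ to be inaccessible. A subtle cardinal is a stationary limit of totally indescribable cardinals and is subtle in $L$, and the least one lies far below any measurable cardinal; see \cite{Bau,HLN}.

\begin{theorem}\label{main}
Assume that GCH holds, that $\kappa$ is subtle, and that $\square_\mu$ holds for all infinite cardinals $\mu<\kappa$. There is a forcing extension, preserving cofinalities and GCH, in which:
\begin{enumerate}
\item $\kappa$ is subtle;
\item for every infinite cardinal $\lambda<\kappa$ there is a zero-dimensional Hausdorff indestructibly Lindel\"of space with points $\gd$ of cardinality at least $\lambda$, and of cardinality exactly $\lambda$ if $\lambda$ is not inaccessible.
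\end{enumerate}
\end{theorem}

The hypotheses hold in $L$ whenever $\kappa$ is subtle. A short closing-off argument shows that Hausdorff examples never reach a subtle cardinal. We claim no novelty for that observation, and prove it as Proposition \ref{upper} to show that Theorem \ref{main} is best possible. Together they give:

\begin{corollary}\label{exact}
If a subtle cardinal is consistent, then it is consistent with GCH that the supremum of the cardinalities of the Hausdorff Lindel\"of spaces with points $\gd$ is exactly the least subtle cardinal.
\end{corollary}

Section 1 introduces the trees we need. In Section 2 we define a combinatorial object, an \emph{atlas}, and turn it into a space. Section 3 constructs atlases at successor and singular cardinals, and Section 4 forces one at an inaccessible cardinal. In Section 5 we iterate this forcing and preserve subtlety.

The idea of resolving a point of a tree by asking where nearby points leave its branch comes from Dow \cite{Dow} and Usuba \cite{Usu}. Our Lindel\"of argument descends from Usuba's use of trees without Cantor subtrees \cite{Usu,Usu2}. We also use Todorcevic's walks \cite{Tod}, and the indexed squares and ascent paths of Lambie-Hanson and L\"ucke \cite{LL}.

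We write $\Omega$ for the class of ordinals of uncountable cofinality, and $\acc(C)$ for the set of limit points of $C$ below $\sup C$. A statement about $\eta<\delta$ holds \emph{eventually} if it holds on a tail of $\delta$. A \emph{position} is an ordinal that is a successor or lies in $\Omega$. For an ultrafilter $u$ and an ordinal-valued function $f$, let $u(f)$ be the least $\xi$ with $\{f<\xi\}\in u$. Thus $u(f)=\zeta+1$ means that $\{f=\zeta\}\in u$.

\section{Gauged trees.}

All trees have a root, and any two nodes $s,t$ have a greatest lower bound $s\wedge t$. Hence bounded chains have suprema. A \emph{gauged tree} is a tree $T$ with ordinal-valued functions $\varphi_t$ on $T$, for $t\in T$, such that:
\begin{itemize}
\item[(T1)] Each node has at most countably many immediate successors, and each chain of uncountable cofinality is bounded.
\item[(T2)] If $A\subseteq T$ is countable, then only countably many nodes are suprema of chains contained in $A$.
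\item[(T3)] $\varphi_t(v)=\varphi_t(v\wedge t)$, and $\varphi_t(v)=0$ if and only if $t\le v$.
\item[(T4)] If $z$ is a limit node, then $\varphi_z$ is nondecreasing on the predecessors of $z$ and has no largest value there. For each $s\ge z$ there is a final segment of these predecessors on which $\varphi_s$ is constant or equal to $\varphi_z$.
\end{itemize}
For a limit node $z$ put $\sigma_z=\sup\{\varphi_z(v):v<z\}$.

A \emph{closed subtree} is a subset that contains the root and is closed under meets and under suprema of bounded chains. With the restricted functions it is again a gauged tree. Closing first under meets and then under suprema, we see that an infinite $A\subseteq T$ lies in a closed subtree of size at most $2^{|A|}$.

An \emph{embedding} $\iota:S\to T$ of gauged trees is an injective meet-preserving map with the following property. If $c\subseteq S$ is a chain with no largest element and $\iota[c]$ has a supremum $z^*$, then $c$ has a supremum $z$, and $\varphi_{z^*}(\iota(v))=\varphi_z(v)$ for all $v<z$. The inclusion of a closed subtree is an embedding.

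\begin{lemma}\label{test}
Let $\iota:S\to T$ be an embedding, $c\subseteq S$ a nonempty downward closed chain, and $s\in T$. There is $t\in c$ for which one of the following holds.
\begin{itemize}
\item[(i)] $\varphi_s\circ\iota$ is constant on $\{v:v\ge t\}$.
\item[(ii)] $t=\max c$, and $\varphi_s\circ\iota$ is constant on $\{v:v\ge t,\ v\not\ge t'\}$ for some immediate successor $t'$ of $t$.
\item[(iii)] $c$ is the set of predecessors of a limit node $z$, and $\varphi_s\circ\iota$ is constant or equal to $\varphi_z$ on $\{v:v\ge t,\ v\not\ge z\}$.
\end{itemize}
\end{lemma}
\pf If $t\in c$ and $\iota(t)\not<s$, then $\iota(v)\wedge s=\iota(t)\wedge s$ for all $v\ge t$, which gives (i). So assume that $\iota(t)<s$ for all $t\in c$.

Suppose $t=\max c$. If $v,v'\ge t$ and both $\iota(v)\wedge s$ and $\iota(v')\wedge s$ exceed $\iota(t)$, then $\iota(v\wedge v')>\iota(t)$. So all such $v$ lie above one immediate successor of $t$, and (i) or (ii) holds.

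Suppose $c$ has no largest element. Then $\iota[c]$ has a supremum $z^*\le s$, and $c$ is the set of predecessors of its own supremum $z$. Let $v\not\ge z$ and $w=v\wedge z$. For $w<w'\in c$ we have $\iota(v)\wedge\iota(w')=\iota(w)$, so $\iota(v)\wedge s=\iota(w)$. Hence $\varphi_s(\iota(v))=\varphi_s(\iota(w))$, while $\varphi_z(v)=\varphi_z(w)=\varphi_{z^*}(\iota(w))$. Now (T4) at $z^*$ gives (iii) for large $t$.
\epf

The next proof is Silver's branch argument.

\begin{lemma}\label{silver}
A gauged tree remains gauged in every countably closed forcing extension.
\end{lemma}
\pf Only the second half of (T1) is in question. Suppose $p$ forces that $\dot c$ is an unbounded downward closed chain of uncountable cofinality, and let $q\le p$. If the nodes that extensions of $q$ force into $\dot c$ formed a chain, then $q$ would force $\dot c$ to be an initial segment of it. Then $\dot c$ would be in the ground model, contrary to (T1). So $q$ has two extensions forcing incomparable nodes into $\dot c$. Repeating this, build a binary tree of conditions and nodes of height $\omega$. Along each branch, a lower bound of the conditions forces the nodes to form a countable, hence bounded, subset of $\dot c$. Different branches give different suprema, contrary to (T2).
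\epf

\section{Atlases and spaces with points $\gd$.}

Let $\delta\in\Omega$. A \emph{system} at $\delta$ over a gauged tree $T$ is a family $(d_t:t\in T)$ of functions on $\delta$ with the following property. For each finite $F\subseteq T$, eventually every $\eta<\delta$ has a \emph{witness} $v\in T$, meaning that $d_t(\eta)=\varphi_t(v)$ for all $t\in F$. For example, any $G:\delta\to T$ \emph{induces} the system $(\varphi_t\circ G:t\in T)$. A \emph{chart} at $\delta$ is a set $\D$ of ordinal-valued functions on $\delta$, presented as the union of a countable set and countably many systems. We regard the trees as part of the chart.

Let $\B(\D)$ be the algebra of subsets of $\delta$ generated by the sets $\{d<\xi\}$, where $d\in\D\cup\{\mathrm{id}\}$. An ultrafilter $u$ on $\delta$ is \emph{admissible} for $\D$ if it contains all tails and $u(d)$ is a position for every $d\in\D$. A function $g$ is \emph{governed} by $\D$ if every admissible ultrafilter contains a set from $\B(\D)$ on which $g$ is constant or equal to a member of $\D$.

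Being governed depends only on a tail of $g$, and persists when $\D$ is enlarged. Let $g$ be governed and $u$ admissible. Then $u$ contains a set from $\B(\D)$ that is included in or disjoint from the zero set of $g$. If $g$ has values in $\omega$, then $u$ contains a set from $\B(\D)$ on which $g$ is constant, since $\omega$ is not a position.

\begin{lemma}\label{transfer}
Let $\iota:S\to T$ be an embedding and $G:\delta\to S$. If $\varphi_t\circ G$ is governed by $\D$ for all $t\in S$, then so is $\varphi_s\circ\iota\circ G$ for all $s\in T$.
\end{lemma}
\pf Given an admissible $u$, apply Lemma \ref{test} to $c=\{t:\{G\ge t\}\in u\}$. Each $\{G\ge t\}$ is the zero set of a governed function. So $u$ contains a set from $\B(\D)$ which $G$ maps into the set provided by that lemma. On it $\varphi_s\circ\iota\circ G$ is constant or equal to the governed function $\varphi_z\circ G$.
\epf

Suppose a chart $\D_\delta$ is given at each $\delta\in\Omega$ with $\delta\le\lambda$. A function on $\delta$ is \emph{smooth} if its restriction to each $\gamma\in\Omega\cap\delta$ is governed by $\D_\gamma$. The sequence of charts is an \emph{atlas on $\lambda$} if for each $\delta$:
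\begin{itemize}
\item[(A1)] every member of $\D_\delta$ is smooth;
\item[(A2)] for every $u$ admissible for $\D_\delta$ there is a smooth $h:\delta\to\omega$ such that $\{h>n\}\in u\cap\B(\D_\delta)$ for all $n$.
\end{itemize}
An \emph{atlas below $\lambda$} is defined in the same way, using only $\delta<\lambda$.

An infinite cardinal $\lambda$ is \emph{charted} if there is an atlas on $\lambda$ whose functions have values below $\lambda$ and whose trees have size at most $2^\lambda$. After replacing the trees by isomorphic copies, such an atlas belongs to $V_\mu$ for every inaccessible $\mu>\lambda$. It remains an atlas in any extension with the same $V_\mu$. Vacuously, $\omega$ is charted.

\begin{theorem}\label{space}
Suppose $\lambda$ is charted by an atlas containing at most $\tau\ge\lambda$ functions. Then there is a zero-dimensional Hausdorff indestructibly Lindel\"of space $X$ with points $\gd$ such that $\lambda\le|X|\le\tau^{\aleph_0}$.
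\end{theorem}
\pf Extend each member of each chart by the value $0$ to a function from $\lambda$ to $\lambda$. By (A1), each of the resulting \emph{generators} is governed by $\D_\delta$ on $\delta$, for every $\delta\in\Omega$ with $\delta\le\lambda$. Let $\F$ consist of all finite compositions of generators, including the identity. Let $\B$ be the algebra of subsets of $\lambda$ generated by the sets $\{f<\xi\}$ with $f\in\F$. Define
\[
X=\{x: x\text{ is an ultrafilter on }\B\text{ and }x(f)\text{ is a position for all }f\in\F\},
\]
with the Stone topology. This space is zero-dimensional and Hausdorff, and it contains the $\lambda$ principal ultrafilters.

A \emph{pattern} is a countable partial function $p$ from $\F$ to positions $\le\lambda$. A \emph{box} of $p$ is a set
\[
\bigcap_{f\in F}\{\xi_f\le f<p(f)\},\qquad F\subseteq\dom p\text{ finite},\quad \xi_f<p(f).
\]
Suppose that $p(f)=\delta\in\Omega$ and that $(d_t:t\in T)$ is one of the systems of $\D_\delta$. When $f$ and the system are understood, write $p\langle t\rangle$ for $p(d_t\circ f)$. Say that $p$ \emph{locates} $f$ in this system if one of the following holds:
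\begin{itemize}
\item[(a)] there is an unbounded chain of nodes $t$ with $p\langle t\rangle=1$;
\item[(b)] for some $t$, $p\langle t\rangle=1$ and $p\langle t'\rangle>1$ for all immediate successors $t'$ of $t$;
\item[(c)] $p\langle z\rangle=\sigma_z$ for some limit node $z$.
\end{itemize}
Call $p$ \emph{complete} if its boxes are nonempty, $\mathrm{id}\in\dom p$, and the following holds whenever $p(f)=\delta\in\Omega$: $d\circ f\in\dom p$ for each $d$ in the countable part of $\D_\delta$, and $p$ locates $f$ in each system of $\D_\delta$.

\medskip\noindent{\bf Claim 1.} \emph{The boxes of a complete pattern $p$ generate an ultrafilter on $\B$, and this ultrafilter belongs to $X$.}

Call a function \emph{decided} if on some box it is constant or equal to a member of $\dom p$. If $f$ is decided, then each set $\{f<\xi\}$ includes a box or misses one. It suffices to show that all members of $\F$ are decided.

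First let $p(f)=\delta\in\Omega$, and let $d_s$ belong to a system of $\D_\delta$. Apply Lemma \ref{test}, with $\iota$ the identity, to the downward closure of the chain in (a), the downward closure of $\{t\}$ in (b), or the set of predecessors of $z$ in (c). We get a set $W$ of nodes on which $\varphi_s$ is constant or, in case (c), possibly equal to $\varphi_z$. There is a box on which $f(\eta)$ has a witness for the finitely many nodes involved, and every such witness lies in $W$. In cases (a) and (b) this follows from (T3). In case (c) it follows because, for $t<z$, the inequality $\varphi_z(v)>\varphi_z(t)$ implies $v\ge t$ and $v\not\ge z$. Thus $d\circ f$ is decided for every $d\in\D_\delta$.

Now let $f$ be decided and let $g$ be a generator. We show that $g\circ f$ is decided. This is clear if $f$ is constant on a box, so we may assume that $f\in\dom p$ and $p(f)=\delta\in\Omega$. Extend the boxes to an ultrafilter on $\lambda$, and let $u$ be its image under $f$, viewed as an ultrafilter on $\delta$. By the previous paragraph $u$ is admissible. So there is $B\in u\cap\B(\D_\delta)$ on which $g$ is constant or equal to some $d\in\D_\delta$. The set $f^{-1}[B]$ includes a box or misses one, and since $B\in u$ it includes one. Hence $g\circ f$ is decided. Induction on the length of compositions proves the claim.

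\medskip\noindent{\bf Claim 2.} \emph{$|X|\le\tau^{\aleph_0}$, and $X$ has points $\gd$.}

Let $x\in X$. Suppose $x(f)=\delta\in\Omega$, and consider a system of $\D_\delta$. The set $c=\{t:x(d_t\circ f)=1\}$ is a nonempty downward closed chain. If $c$ is unbounded, then it has a countable cofinal subset, and the corresponding values of $x$ satisfy (a). If $c$ has a largest element, then countably many values of $x$ satisfy (b). Otherwise $c$ is the set of predecessors of a limit node $z$. For $t<z$ we have
\begin{equation}\label{squeeze}
\varphi_z(t)\le\varphi_z(v)<\sigma_z\quad\text{whenever }v\ge t\text{ and }v\not\ge z,
\end{equation}
so $x(d_z\circ f)=\sigma_z$, which is (c). Closing off, we find a complete pattern $p$ with $p(f)=x(f)$ on its domain. By Claim 1, $x$ is the only point with these values. This gives the bound on $|X|$.

It remains to find, for each $f\in\dom p$, a $\gd$ set containing $x$ on which $y(f)=x(f)$. If $x(f)$ is a successor, a basic open set will do. Let $x(f)=\delta\in\Omega$. Extend $x$ to an ultrafilter on $\lambda$. Its image under $f$ is admissible for $\D_\delta$, so (A2) provides a function $h$. Consider the $\gd$ set of those $y\in X$ that contain $f^{-1}[\{h>n\}]$ for every $n$. It contains $x$, and each of its points has $y(f)\le\delta$. The value $y(f)$ is not a successor, since $h$ is finite everywhere. If $y(f)=\gamma\in\Omega\cap\delta$, then $y$ yields in the same way an ultrafilter admissible for $\D_\gamma$. As $h$ is smooth, it is constant on a member of that ultrafilter, which is impossible. So $y(f)=\delta$.

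\medskip\noindent{\bf Claim 3.} \emph{$X$ is Lindel\"of in every countably closed forcing extension.}

Work in such an extension, possibly the trivial one. It has the same positions and patterns as the ground model, and the trees are still gauged by Lemma \ref{silver}. Suppose that $\mathcal U$ is an open cover of $X$ with no countable subcover. Call $B\in\B$ \emph{small} if countably many members of $\mathcal U$ cover $\{x\in X:B\in x\}$. Call a finite pattern \emph{large} if none of its boxes is small. The empty pattern is large, and large patterns have nonempty boxes.

\smallskip
(I) \emph{If $q$ is large and $f\in\F$, then $q$ has a large extension with $f$ in its domain.}

Suppose not. For each position $\sigma\le\lambda$ choose a box $B_\sigma$ of $q$ and $\xi_\sigma<\sigma$ such that $B_\sigma\cap\{\xi_\sigma\le f<\sigma\}$ is small. Induction on $\gamma\le\lambda$ shows that countably many of the intervals $(\xi_\sigma,\sigma]$ cover the positions $\le\gamma$. Fix such a family for $\gamma=\lambda$. Since $q$ is finite and positions do not have cofinality $\omega$, a single box of $q$ is included in the corresponding $B_\sigma$'s. This box is small, a contradiction.

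\smallskip
Now let $q$ be large, let $q(f)=\delta\in\Omega$, and fix a system of $\D_\delta$. Let $R(q)$ be the set of nodes $t$ such that $r\langle t\rangle=1$ for some large $r\supseteq q$. By (I) it contains the root. Say that a large $r\supseteq q$ \emph{settles} $f$ if it satisfies (c), or if $r\langle t\rangle=1$ for an upper bound $t$ of $R(r)$.

\smallskip
(II) \emph{Either $R(q)$ has a countable subset with no upper bound, or some large extension of $q$ settles $f$.}

If $R(q)$ is unbounded, then it contains two incomparable nodes or is a chain of countable cofinality. Otherwise choose a minimal node $t$ that bounds $R(r)$ for some large $r\supseteq q$. By (I) we may assume that $r\langle t\rangle$ is defined. If it is $1$, we are done. If not, then $t\notin R(r)$. By minimality, $t$ is a limit node and $R(r)$ is cofinal in its predecessors. Since large patterns have nonempty boxes, \eqref{squeeze} gives $r\langle t\rangle=\sigma_t$.

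\smallskip
Take a countable $N\prec H(\chi)$, with $\chi$ large, containing the atlas, $X$ and $\mathcal U$. We build large patterns $q_0\subseteq q_1\subseteq\cdots$ in $N$ meeting the following requirements.
\begin{itemize}
\item Each $f\in\F\cap N$ is in the domain of some $q_n$.
\item Suppose $q_n(f)=\delta\in\Omega$, a system of $\D_\delta$ over $T$ is given, and $z$ is the supremum of a chain contained in $T\cap N$. Then some $q_m$ settles $f$, or has $q_m\langle s\rangle=1$ for some $s\in T\cap N$ with $s\not\le z$.
\end{itemize}
By (T2) there are only countably many requirements. Each can be met by (I), (II) and elementarity. Here $z$ need not be in $N$: the countable set in (II) can be taken to be an element, and hence a subset, of $N$, and one of its members is not below $z$.

The pattern $p=\bigcup_n q_n$ is complete. Indeed, fix $f$ and a system. If some $q_m$ settles $f$, then (b) or (c) holds, because the immediate successors of a node in $N$ lie in $N$. Otherwise $\{s\in T\cap N:p\langle s\rangle=1\}$ is a chain which, by the second requirement, has no supremum. This gives (a).

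As $p$ is in the ground model, Claim 1 gives a point $x\in X$ generated by its boxes. Some member of $\mathcal U$ contains $x$, so some box of some $q_n$ is small. This contradiction completes the proof.
\epf

\section{Successor cardinals and singular cardinals.}

Charts can be pulled back. If $\delta,i\in\Omega$, the map $\pi:\delta\to i$ is nondecreasing and cofinal, and $\E$ is a chart at $i$, then $\E\circ\pi=\{d\circ\pi:d\in\E\}$ is a chart at $\delta$.

\begin{lemma}\label{pull}
Let $\delta,i,\pi$ be as above. Suppose we are given an atlas $(\E_l)$ on $i$ and an atlas $(\D_\gamma)$ below $\delta$. Assume that for each $\gamma\in\Omega\cap\delta$, either $\pi$ is eventually constant on $\gamma$, or $\D_\gamma\supseteq\E_l\circ(\pi\rs\gamma)$ with $l=\sup\pi[\gamma]$. Then any chart at $\delta$ obtained by adding smooth functions to $\E_i\circ\pi$ extends $(\D_\gamma)$ to an atlas on $\delta$.
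\end{lemma}
\pf If $u$ is admissible for a chart that includes $\E_i\circ\pi$, then its image under $\pi$ is admissible for $\E_i$. Also $\pi^{-1}$ maps $\B(\E_i)$ into the algebra of that chart. The same holds at each $\gamma$ on which $\pi$ is not eventually constant. Hence $g\circ\pi$ is smooth whenever $g$ is a smooth function on $i$. Both (A1) and (A2) follow.
\epf

\begin{lemma}\label{singular}
If $\lambda$ is singular and all infinite cardinals below $\lambda$ are charted, then $\lambda$ is charted.
\end{lemma}
\pf Let $\nu=\cf\lambda$, and let $(\E_i)$ chart $\nu$. Choose a continuous increasing sequence $(\lambda_i:i\le\nu)$ with $\lambda_0=0$ and $\lambda_\nu=\lambda$, all other terms being infinite cardinals. Let $\pi(\eta)=i$ for $\lambda_i\le\eta<\lambda_{i+1}$. On $(\lambda_i,\lambda_{i+1}]$ use an atlas that charts $\lambda_{i+1}$, redefining all functions, including those given by (A2), to be $0$ below $\lambda_i$. At $\lambda_i$, for $i\in\Omega$, use $\E_i\circ(\pi\rs\lambda_i)$ and Lemma \ref{pull}.
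\epf

For the rest of this section and the next, $\mu$ is an infinite cardinal for which $\square_\mu$ holds, and $\Lambda$ is the set of nonzero limit ordinals below $\mu^+$. Fix clubs $D_\gamma\subseteq\gamma$, for $\gamma\in\Lambda$, such that $\otp D_\gamma\le\mu$ and $D_\alpha=D_\gamma\cap\alpha$ whenever $\alpha\in\acc(D_\gamma)$. Put $D_{\gamma+1}=\{\gamma\}$.

This sequence witnesses $\square(\mu^+)$. By \cite[Theorem 3.4]{LL} there are therefore integers $k(\alpha)$ and clubs $C_{\alpha,n}\subseteq\alpha$, for $\alpha\in\Lambda$ and $k(\alpha)\le n<\omega$, such that:
\begin{itemize}
\item $C_{\alpha,n}\subseteq C_{\alpha,n+1}$;
\item if $\alpha\in\acc(C_{\beta,n})$, then $n\ge k(\alpha)$ and $C_{\alpha,n}=C_{\beta,n}\cap\alpha$;
\item if $\alpha<\beta$ are in $\Lambda$, then $\alpha\in\acc(C_{\beta,n})$ for some $n$;
\item there is no club $E\subseteq\mu^+$ such that, for every $\alpha\in\acc(E)$, the set $E\cap\alpha$ is one of the $C_{\alpha,n}$.
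\end{itemize}
Write $\alpha\le_n\beta$ if $n\ge k(\beta)$ and $\alpha\in\acc(C_{\beta,n})\cup\{\beta\}$. For $\alpha\le\beta$ in $\Lambda$ let $\rho(\alpha,\beta)$ be the least such $n$. No $\le_n$-chain is unbounded in $\mu^+$, since the union of its $C_{\alpha,n}$'s would be a forbidden club. For $\alpha\le\beta\le\gamma$ in $\Lambda$, coherence gives
\begin{equation}\label{sub}
\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.
\end{equation}
If $k(\gamma)\le n<\rho(\beta,\gamma)$, then $C_{\gamma,n}\cap\beta$ is bounded in $\beta$. So when $\beta\in\Omega$,
\begin{equation}\label{germ}
\rho(\alpha,\gamma)=\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}\quad\text{for all large }\alpha\in\Lambda\cap\beta.
\end{equation}

For $\xi\le\gamma<\mu^+$ let $r_\gamma(\xi)$ be the length of the walk from $\gamma$ to $\xi$. That is, $r_\gamma(\gamma)=0$, and $r_\gamma(\xi)=1+r_{\min(D_\gamma\setminus\xi)}(\xi)$ for $\xi<\gamma$. For $\beta\in\Lambda$ and $n\ge k(\beta)$ define $b_{\beta,n}:\beta\to\omega$ by
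\[
b_{\beta,n}(\xi)=r_{\min(C_{\beta,n}\setminus\xi)}(\xi).
\]
For $n<k(\beta)$ let $b_{\beta,n}=\emptyset$. In the first case the zero set of $b_{\beta,n}$ is $C_{\beta,n}$. Hence, for $n\ge k(\alpha)$, we have $b_{\alpha,n}\subseteq b_{\beta,n}$ if and only if $\alpha\le_n\beta$.

Let $T_n$ consist of the initial segments of the sequences $b_{\beta,n}$, together with the unions of chains of uncountable cofinality of such initial segments. Order it by inclusion, and write $|t|$ for the length of $t$. Put $\varphi_t(v)=0$ if $t\subseteq v$, and otherwise
\[
\varphi_t(v)=1+\otp(D_{|t|}\cap|v\wedge t|).
\]

\begin{lemma}\label{trees}
All nodes of $T_n$ have length below $\mu^+$, each level has size at most $\mu$, and $T_n$ is a gauged tree with all $\varphi_t(v)<\mu$.
\end{lemma}
\pf Let $\alpha\in\Lambda$ and $\gamma\ge\alpha$. Then $r_\gamma=m+r_\alpha$ eventually on $\alpha$, for some $m<\omega$. This follows by induction on $\gamma$. If $\alpha\in\acc(D_\gamma)\cup\{\gamma\}$, then $r_\gamma=r_\alpha$ on $\alpha$. Otherwise $r_\gamma=1+r_{\min(D_\gamma\setminus\alpha)}$ eventually.

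Let $w\in T_n$ have limit length $\alpha\le\mu^+$. If $w\subseteq b_{\beta,n}$, then either $w$ has unboundedly many zeros and $w=b_{\alpha,n}$, or $w=m+r_\alpha$ eventually for some $m$.

Suppose next that $\alpha\in\Omega$. If $w$ has unboundedly many zeros, then $w\rs\sigma=b_{\sigma,n}$ for club many $\sigma<\alpha$. There is at most one such $w$, and $\alpha<\mu^+$ because these $\sigma$ form a $\le_n$-chain. If the zeros are bounded, pressing down gives $m$ and $\zeta$ such that $w=m+r_\sigma$ on $[\zeta,\sigma)$ for stationarily many $\sigma<\alpha$. For these $\sigma$, the set $\{\xi\ge\zeta:w(\xi)=m+1\}$ meets $\sigma$ in $D_\sigma\setminus\zeta$. So this set is unbounded in $\alpha$ and its proper initial segments have order type at most $\mu$, whence $\alpha<\mu^+$. Taking $\sigma\in\acc(D_\alpha)$, we get $w=m+r_\alpha$ on $[\zeta,\alpha)$.

Thus at each limit level there are only countably many nodes up to eventual equality. The bound on the levels follows by induction. So does (T2), since a countable set of ordinals has countable closure. Conditions (T1) and (T3) and the bound on $\varphi_t$ are immediate. For (T4), let $z\subseteq s$ with $z$ a limit node. Then $D_{|s|}\cap|z|$ is either bounded in $|z|$ or equal to $D_{|z|}$.
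\epf

For $\alpha\in\Lambda$ put
\[
Z_\alpha=\{(b_{\beta,n}\rs\alpha:n<\omega):\beta\in\Lambda\setminus\alpha\}.
\]
Restrictions of such sequences are taken coordinatewise. If $y\in Z_\alpha$ arises from $\beta$, put $\rho_\alpha(y)=\rho(\alpha,\beta)$. This does not depend on $\beta$, since $\rho_\alpha(y)\le n$ if and only if $n\ge k(\alpha)$ and $y_n=b_{\alpha,n}$.

A function $g$ into $Z_\alpha$, with coordinates $g_n$, is \emph{good} for a chart $\D$ at $\delta$ if $\D$ governs the restrictions to $\delta$ of $\rho_\alpha\circ g$ and of all $\varphi_s\circ g_n$ with $s\in T_n$ and $|s|\le\alpha$. Each set $\{\rho_\alpha\circ g\le n\}$ is empty or is the zero set of $\varphi_{b_{\alpha,n}}\circ g_n$. Therefore:
\begin{itemize}
\item[$(*)$] $g$ is good provided that these functions $\varphi_s\circ g_n$ are governed and that $\rho_\alpha\circ g\le\max\{e,m\}$ eventually, for some governed $e:\delta\to\omega$ and some $m<\omega$.
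\end{itemize}

\begin{lemma}\label{top}
Let $\delta\in\{\mu,\mu^+\}\cap\Omega$, and let an atlas below $\delta$ be given. Suppose that the functions $g_\alpha:\delta\to Z_\alpha$, for $\alpha\in\Lambda$, are good for all of its charts, and that whenever $\alpha<\beta$ we eventually have $g_\alpha(\eta)=g_\beta(\eta)\rs\alpha$. For $s\in T_n$ put $d^n_s=\varphi_s\circ g_{\alpha,n}$, where $\alpha=\min(\Lambda\setminus|s|)$. Then the families $(d^n_s:s\in T_n)$ form a chart at $\delta$ that extends the given atlas.
\end{lemma}
\pf For finitely many nodes of $T_n$, take $\alpha\in\Lambda$ above their lengths. Eventually $g_{\alpha,n}(\eta)$ is a witness. So these families are systems, and (A1) holds by goodness.

The functions $h_\alpha=\rho_\alpha\circ g_\alpha$ are smooth, and the sets $\{h_\alpha\le n\}$ belong to the algebra of the chart. If (A2) fails for $u$, then there is $n$ such that $\{h_\alpha\le n\}\in u$ for unboundedly many $\alpha$. Given two such $\alpha<\beta$, choose $\eta$ with $h_\alpha(\eta),h_\beta(\eta)\le n$ and $g_\alpha(\eta)=g_\beta(\eta)\rs\alpha$. Then $b_{\alpha,n}=b_{\beta,n}\rs\alpha$, so $\alpha\le_n\beta$. We have found an unbounded $\le_n$-chain, a contradiction.
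\epf

\begin{lemma}\label{successor}
If $\mu$ is charted and $\square_\mu$ holds, then $\mu^+$ is charted by an atlas with at most $2^\mu$ functions.
\end{lemma}
\pf Let $(\E_i)$ chart $\mu$, and put $G(\eta)=(b_{\eta+\omega,n}:n<\omega)$. For $\delta\in\Omega\cap\mu^+$ and $\eta<\delta$ put $\pi_\delta(\eta)=\otp(D_\delta\cap\eta)$ and $e_\delta(\eta)=\rho(\eta+\omega,\delta)$. Let $\D_\delta$ consist of $\E_{\otp D_\delta}\circ\pi_\delta$, the function $e_\delta$, and the systems induced by the maps $G_n\rs\delta:\delta\to T_n$.

The induced systems are smooth, since they restrict to the earlier ones. So is $e_\delta$, by \eqref{germ}. For $\gamma\in\Omega\cap\delta$, the map $\pi_\delta\rs\gamma$ is eventually constant or equal to $\pi_\gamma$. By Lemma \ref{pull} and induction, we have an atlas below $\mu^+$.

Put $g_\alpha(\eta)=G(\max\{\eta,\alpha\})\rs\alpha$. This is constant on $\alpha$. For $\delta\in\Omega\cap\mu^+$ above $\alpha$ and $\alpha\le\eta<\delta$, \eqref{sub} gives $\rho_\alpha(g_\alpha(\eta))\le\max\{e_\delta(\eta),\rho(\alpha,\delta)\}$. So $g_\alpha$ is good for every $\D_\delta$ by $(*)$, and Lemma \ref{top} supplies the chart at $\mu^+$.
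\epf

\section{Forcing an atlas on an inaccessible cardinal.}

Assume now that $\mu$ is inaccessible, that $\square_\mu$ holds, and that all infinite cardinals below $\mu$ are charted. We shall apply Lemma \ref{top} with $\delta=\mu$. The chart at $\mu$ will thus be built from trees of height $\mu^+$, which is how we pass a weakly compact cardinal.

A condition in $\QQ_\mu$ is a triple $p=(\delta^p,\A^p,(g^p_\alpha:\alpha\in a^p))$ such that:
\begin{itemize}
\item $\delta^p<\mu$, and $\A^p\in V_\mu$ is an atlas on $\delta^p$;
\item $a^p\subseteq\Lambda$ has size less than $\mu$;
\item each $g^p_\alpha:\delta^p\to Z_\alpha$ is good for every chart of $\A^p$.
\end{itemize}
Let $q\le p$ if $\delta^q\ge\delta^p$, $\A^q$ extends $\A^p$, $a^q\supseteq a^p$, $g^q_\alpha\supseteq g^p_\alpha$ for $\alpha\in a^p$, and
\[
g^q_\alpha(\eta)=g^q_\beta(\eta)\rs\alpha\quad\text{whenever }\alpha<\beta\text{ are in }a^p\text{ and }\delta^p\le\eta<\delta^q.
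\]
We can always add new indices to $a^p$, using constant functions. We can also increase $\delta^p$ by one, using the restrictions of a single member of $Z_\beta$ with $\beta\ge\sup a^p$.

\begin{lemma}\label{forcing}
$\QQ_\mu$ is countably closed, $\mu^+$-Knaster, and $(\nu+1)$-strategically closed for every $\nu<\mu$. It forces that $\mu$ is charted.
\end{lemma}
\pf The union of a descending $\omega$-sequence is a condition, because no chart is needed at an ordinal of countable cofinality. We have $|V_\mu|=\mu=\mu^{<\mu}$, and $|Z_\alpha|\le\mu$ by Lemma \ref{trees}. So among any $\mu^+$ conditions there are $\mu^+$ that have the same $\delta^p$ and $\A^p$, whose sets $a^p$ form a $\Delta$-system, and whose functions agree on its root. The union of any two of these extends both.

For strategic closure, let $\nu<\mu$ be an infinite cardinal, charted by $(\E_i)$. We describe how TWO, who moves at limit stages, plays conditions $p_i$ for $i\le\nu$, while ONE moves between $p_i$ and $p_{i+1}$. She arranges that $a^{p_i}$ has a largest element $\alpha_i$, and that the sequences of ordinals $\delta_i=\delta^{p_i}$ and $\alpha_i$ are strictly increasing and continuous. At non-limit stages this is possible by the remarks above. At a limit stage $i$ she takes the union of the earlier conditions and adds the index $\alpha_i=\sup_{l<i}\alpha_l$ with a constant function. If $i\in\Omega$, she must also supply a chart at $\delta_i$.

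For $\eta<\delta_i$ let $l=\pi(\eta)$ be least with $\eta<\delta_{l+1}$, and put
\[
G(\eta)=g_{\alpha_l}(\eta),\qquad e_i(\eta)=\max\{\rho_{\alpha_l}(G(\eta)),\rho(\alpha_l,\alpha_i)\}.
\]
The values $\pi(\eta)$ and $G(\eta)$ do not depend on $i$. For each $n$ choose a closed subtree $S_n\subseteq T_n$ of size less than $\mu$ that includes $G_n[\delta_i]$. Her chart consists of $\E_i\circ\pi$, the function $e_i$, and the systems induced by the maps $G_n:\delta_i\to S_n$. After copying the trees $S_n$, it belongs to $V_\mu$. By Lemma \ref{transfer},
\begin{equation}\label{all}
\text{this chart governs }\varphi_s\circ G_n\text{ for every }s\in T_n.
\end{equation}

We check that $e_i$ and the functions $\varphi_s\circ G_n$ are smooth. Let $\gamma\in\Omega\cap\delta_i$. Suppose first that $\gamma=\delta_l$ with $l$ a limit ordinal. Then \eqref{all} at stage $l$ applies to $\varphi_s\circ G_n$, and \eqref{germ} shows that $e_i=\max\{e_l,\rho(\alpha_l,\alpha_i)\}$ eventually on $\gamma$. In the remaining case $\pi$ has an eventually constant value $l$ on $\gamma$, so that $G=g_{\alpha_l}$ eventually. Since $g_{\alpha_l}$ is good at $\gamma$, the function $e_i$ is governed there. So is every $\varphi_s\circ G_n$, by Lemma \ref{transfer} for the closed subtree of nodes of length at most $\alpha_l$. Lemma \ref{pull} now shows that she has an atlas on $\delta_i$.

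Finally, let $\alpha\in a^{p_l}$ with $l<i$. For $\delta_l\le\eta<\delta_i$ the definition of extension gives $g_\alpha(\eta)=G(\eta)\rs\alpha$. Both inequalities in \eqref{sub} then give
\[
\rho_\alpha(g_\alpha(\eta))\le\max\{e_i(\eta),\rho(\alpha,\alpha_i)\}.
\]
By \eqref{all} and $(*)$, $g_\alpha$ is good for the new chart. Hence $p_i$ is a condition below all earlier ones.

It follows that the forcing preserves cofinalities and $V_\mu$, and that conditions with arbitrarily large $\delta^p$ are dense. A generic filter therefore yields an atlas below $\mu$ and functions $g_\alpha:\mu\to Z_\alpha$ as in Lemma \ref{top}. The proof of that lemma needs only that the trees $T_n$ are gauged and that there is no unbounded $\le_n$-chain. The first persists by Lemma \ref{silver}. The second persists by the Knaster property: $\mu^+$ pairwise compatible conditions forcing distinct ordinals into a chain would give such a chain in the ground model. So $\mu$ is charted in the extension.
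\epf

\section{The least subtle cardinal.}

\noindent{\bf Proof of Theorem \ref{main}:} Let $\PP$ be the Easton support iteration of length $\kappa$ that forces with $\QQ_\mu$ at each inaccessible $\mu<\kappa$ and is trivial elsewhere. Write $\PP_\mu$ for its initial parts.

The usual analysis of such iterations \cite{Cum} applies, by Lemma \ref{forcing} and because $|\QQ_\mu|=\mu^+$. For regular $\nu$, the forcing $\PP_{\nu+1}$ has the $\nu^+$-chain condition, and the remainder is strategically closed below the next inaccessible cardinal. So cofinalities, GCH and the square sequences are preserved. Also $\PP$ is countably closed and has the $\kappa$-chain condition. By induction, using Lemmas \ref{singular}, \ref{successor} and \ref{forcing}, all infinite cardinals below an inaccessible $\mu$ are charted when stage $\mu$ is reached. Thus the iteration is well defined, and in the final model every infinite cardinal below $\kappa$ is charted.

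Theorem \ref{space} now gives a space of size at least $\lambda$ for each $\lambda<\kappa$. If $\lambda$ is a successor cardinal or is singular, then under GCH our atlas has at most $\lambda$ functions. So the space has size $\lambda$ when $\cf\lambda>\omega$. When $\cf\lambda=\omega$, take a sum of countably many smaller spaces. This proves (2).

For (1), suppose $p$ forces that $\dot C$ is a club in $\kappa$ and that $\dot A_\mu\subseteq\mu$ for $\mu<\kappa$. By the chain condition we may replace $\dot C$ by a ground model club $C$, and assume that $p\in V_\mu$ for all $\mu\in C$. Let $\mu\in C$ be inaccessible. The forcing after stage $\mu$ adds no subsets of $\mu$. So there are a $\PP_{\mu+1}$-name $\dot B_\mu$ and a condition $p_\mu$, trivial up to and including stage $\mu$, such that $p$ and $p_\mu$ together force $\dot A_\mu=\dot B_\mu$. Shrink $C$ so that $p_\mu\in V_{\mu'}$ whenever $\mu<\mu'$ are in $C$.

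Fix a large regular $\chi$. For each such $\mu$ choose $M_\mu\prec H(\chi)$ of size $\mu$ that includes $V_\mu$ and is closed under $\omega$-sequences. Let it contain $\mu$, $\PP_{\mu+1}$, $\dot B_\mu$, and names for the two square sequences used at stage $\mu$. Enumerate $M_\mu$ in type $\mu$, listing $V_\mu$ at the even places according to a fixed enumeration of $V_\kappa$, and the distinguished objects at fixed odd places. Code the elementary diagram of $M_\mu$ as a subset of $\mu$. By subtlety there are inaccessible $\mu<\mu'$ in $C$ whose codes cohere. This gives an elementary embedding
\[
j:M_\mu\to M_{\mu'}
\]
that is the identity on $V_\mu$ and sends the distinguished objects for $\mu$ to those for $\mu'$ (compare \cite{HLN}).

Let $K$ be $\PP_{\mu'}$-generic, containing $p$ and $p_\mu$. Write $K_\mu$ for its restriction to $\PP_\mu$ and $K(\mu)$ for its $\QQ_\mu$-generic part. Since $j$ fixes $\PP_\mu$ pointwise, it lifts to $j:M\to M_{\mu'}[K]$, where $M=M_\mu[K_\mu]$. The model $M$ is closed under $\omega$-sequences in $V[K]$.

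It suffices to find $q\in\QQ_{\mu'}$ below $j(r)$ for all $r\in K(\mu)\cap M$. Indeed, maximal antichains of $\QQ_\mu$ that belong to $M$ have size at most $\mu$, so they are subsets of $M$. Hence for $\xi<\mu$ some $r\in K(\mu)\cap M$ decides whether $\xi\in\dot B_\mu$, and $j(r)$ decides whether $\xi\in\dot B_{\mu'}$ in the same way. Then $p$, $p_\mu$, a name for $q$, and $p_{\mu'}$ together force $\dot A_\mu=\dot A_{\mu'}\cap\mu$.

Use the notation of Section 3 for the objects at $\mu$, and primes for those at $\mu'$. Let $g_\alpha$ be the functions added by $K(\mu)$, let $h_\alpha=\rho_\alpha\circ g_\alpha$, and let $\theta=M\cap\mu^+\in\Lambda$. For $\alpha\in\Lambda\cap\theta$, the set $Z_\alpha$ and the first $\alpha+1$ levels of each $T_n$ belong to $M$ and have size at most $\mu$, so they are subsets of $M$. Define $q$ as follows.
\begin{itemize}
\item $\delta^q=\mu$.
\item $\A^q$ is the generic atlas on $\mu$, with the smooth function $h_\theta$ added to its chart at $\mu$.
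\item $a^q=j[\Lambda\cap\theta]$, and $g^q_{j(\alpha)}=j\circ g_\alpha$.
\end{itemize}
For $r\in K(\mu)\cap M$, the condition $j(r)$ has the same atlas as $r$, and has the function $j\circ g^r_\alpha$ at the index $j(\alpha)$. By genericity such $r$ contain any given $\alpha\in\Lambda\cap\theta$ and have arbitrarily large $\delta^r<\mu$. So $j\circ g_\alpha$ is good for all charts below $\mu$. Moreover, for $\alpha<\beta$ in $a^r$ and $\eta\ge\delta^r$, applying $j$ to the equation $g_\alpha(\eta)=g_\beta(\eta)\rs\alpha$ verifies the extension clause for $q\le j(r)$. It only remains to see that $j\circ g_\alpha$ is good for the chart at $\mu$.

We have $\rho'_{j(\alpha)}\circ j\circ g_\alpha=h_\alpha$, and $h_\alpha\le\max\{h_\theta,\rho(\alpha,\theta)\}$ eventually. So by $(*)$ it suffices to govern the functions $\varphi'_s\circ j\circ g_{\alpha,n}$. Let $S=\{t\in T_n:|t|\le\alpha\}$. For $t\in S$, the function $\varphi_t\circ g_{\alpha,n}$ is eventually equal to the member $d^n_t$ of the chart. By Lemma \ref{transfer} we need only show that $j\rs S$ is an embedding into $T'_n$.

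It is injective and preserves meets. Let $c\subseteq S$ be a chain with no largest element such that $z^*=\bigcup j[c]\in T'_n$, and put $z=\bigcup c$. If $c$ has uncountable cofinality, then $z\in S$ by (T1) and Lemma \ref{silver}. Otherwise a cofinal $\omega$-sequence from $c$ lies in $M$. Then $j(z)=z^*$, and $z\in S$ by elementarity. Put $\gamma=|z|$ and $\gamma^*=|z^*|=\sup j[\gamma]$. The club $D'_{j(\gamma)}$ includes $j[D_\gamma]$, so it is cofinal in $\gamma^*$, and $D'_{\gamma^*}=D'_{j(\gamma)}\cap\gamma^*$. Therefore, for $v<z$,
\[
\varphi'_{z^*}(j(v))=\varphi'_{j(z)}(j(v))=j(\varphi_z(v))=\varphi_z(v),
\]
the last equality holding because $\varphi_z(v)<\mu$. This completes the proof.
\epf

\begin{proposition}\label{upper}
If $\kappa$ is subtle and $X$ is a Hausdorff Lindel\"of space with points $\gd$, then $|X|<\kappa$.
\end{proposition}
\pf Each $X\setminus\{x\}$ is an ${\sf F}_\sigma$ set, so it is Lindel\"of. It is covered by open sets whose closures omit $x$. Hence there are open neighborhoods $U_n(x)$ of $x$ with $\bigcap_n\overline{U_n(x)}=\{x\}$.

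Suppose $|X|\ge\kappa$. Build a continuous strictly increasing chain $(Y_\delta:\delta<\kappa)$ of subsets of $X$ of size less than $\kappa$, as follows. Put into $Y_{\delta+1}$ a point $y_\delta\in\overline{Y_\delta}\setminus Y_\delta$, if there is one. Also, for each countable family of sets $U_n(x)$ with $x\in Y_\delta$ that fails to cover $X$, put in a point that it misses.

For $\delta\in\Omega$ the set $Y_\delta$ is not closed. Otherwise, given $y\notin Y_\delta$, countably many sets $U_n(x)$ with $x\in Y_\delta$ would cover $Y_\delta$ and omit $y$. These $x$ lie in some $Y_\gamma$ with $\gamma<\delta$, contrary to the choice of $Y_{\gamma+1}$.

Identify $\bigcup_\delta Y_\delta$ with $\kappa$, so that $Y_\delta=\delta$ on a club. Subtlety gives inaccessible $\delta<\varepsilon$ in this club with $U_n(y_\delta)\cap\delta=U_n(y_\varepsilon)\cap\delta$ for all $n$. Then $y_\delta\in\overline{U_n(y_\delta)\cap\delta}\subseteq\overline{U_n(y_\varepsilon)}$ for all $n$, so $y_\delta=y_\varepsilon$. But $y_\delta\in Y_\varepsilon$ and $y_\varepsilon\notin Y_\varepsilon$.
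\epf

To obtain Corollary \ref{exact}, apply Theorem \ref{main} over $L$. By Proposition \ref{upper}, in the extension every Hausdorff example has size less than $\kappa$, and no cardinal below $\kappa$ is subtle.

\section{Remarks.}

\noindent{\bf (1)} Adding $\aleph_1$ Cohen reals turns every ground model Lindel\"of space into a Rothberger space \cite{ST}. It preserves GCH, zero-dimensionality, the property of having points $\gd$, and subtlety. So the supremum in Corollary \ref{exact} can be realized by zero-dimensional Rothberger spaces.

\medskip\noindent{\bf (2)} The forcing in Theorem \ref{main} has size $\kappa$. Starting from $L[U]$, with $\kappa$ its least subtle cardinal, we get a model that also has a measurable cardinal. There the supremum of the cardinalities of Lindel\"of spaces with points $\gd$ is the least measurable cardinal for ${\sf T}_1$ spaces, and the least subtle cardinal for Hausdorff spaces.

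\medskip\noindent{\bf (3)} Forcing was needed only to chart the inaccessible cardinals. The functions $g_\alpha$ of Section 4 resemble those supplied by a morass, which suggests the following question.

\begin{problem}
Does $V=L$ imply that every infinite cardinal below the least subtle cardinal is charted?
\end{problem}

\end{document}
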